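\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Eg}[Th]{Example}

\def\ft{\mathfrak{t}}
\def\bbC{\mathbb{C}}
\def\bbG{\mathbb{G}}
\def\bbT{\mathbb{T}}
\def\calB{\mathcal{B}}
\def\calO{\mathcal{O}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}

\title[A short proof of the Li--Su--Xiong theorems]
{A Short Proof of the Li--Su--Xiong Theorems on the Quantum Cohomology
of the Springer Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Demazure--Lusztig operators, Springer resolution,
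quantum Chevalley formula, cyclic vector}

\begin{document}

\begin{abstract}
Li, Su and Xiong proved that the quantum Demazure--Lusztig operators
preserve the equivariant quantum product of the Springer resolution, and
they presented the quantum cohomology ring by traces of powers of explicit
matrices. We derive both theorems, in all Lie types, directly from the
quantum Chevalley formula and without stable envelopes. The main
observation is that the row sums of the powers of these matrices are
classical cohomology classes. This reduces the relations to the
nonvanishing of a Vandermonde determinant.
\end{abstract}

\maketitle

\section{Introduction}

Quantum cohomology deforms the cup product of a smooth variety by counts of
rational curves. For a symplectic resolution one works equivariantly with
respect to a group that scales the symplectic form, and the resulting rings
are closely tied to representation theory and integrable systems
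\cite{BMO,MO}.

The basic example is the Springer resolution $T^*\calB$, where $\calB$ is
the flag variety of a simply connected complex semisimple group $G$. Fix a
maximal torus $T$, with Weyl group $W$, and put $\bbT=T\times\bbC^*$.
Braverman, Maulik and Okounkov \cite{BMO} computed quantum multiplication
by divisors on $T^*\calB$. The coefficients in their Chevalley formula are
functions on the regular locus $T^\vee_{\reg}$ of the dual torus, and one
obtains a ring structure on
\[
QH^*_{\bbT}(T^*\calB)=H^*_{\bbT}(T^*\calB)\otimes\calO(T^\vee_{\reg}).
\]
The group $W$ acts on the first factor by Demazure--Lusztig operators and
on the second by change of variables. The diagonal action gives the
\emph{quantum Demazure--Lusztig operators} $T_u$ of Li, Su and Xiong
\cite{LSX}. Our purpose is to give short proofs of the two main theorems of
\cite{LSX}. Here is the first.

\begin{Thm}[Theorem \ref{th:auto}]\label{A}
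For each $u\in W$, the map $T_u$ is an automorphism of the ring
$QH^*_{\bbT}(T^*\calB)$.
\end{Thm}

We know of two earlier proofs. The one in \cite{LSX} compares coefficients
in the stable basis of Maulik and Okounkov \cite{MO}, using Su's formulas
for the action of divisors and of $W$ on that basis \cite{Su16,Su17}. Chan,
Chan, Chow and Lam \cite{CCCL} combine stable envelopes with shift
operators and Coulomb branches. Their result also covers $T^*(G/P)$, which
we do not treat.

We use no basis. Conjugating the Chevalley formula by a simple reflection
leaves three error terms, and they cancel because
$1+\frac{q}{1-q}+\frac{q^{-1}}{1-q^{-1}}=0$. This computation is not new.
It is the $W$-equivariance of Cherednik's affine
Knizhnik--Zamolodchikov connection \cite{Che}, which is recorded for the
quantum connection, up to a scalar term, in \cite[\S1.9]{BMO}. We carry it
out in full, and Theorem \ref{A} follows by applying the resulting operator
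identity to the unit class.

The second theorem involves a matrix $\Theta(\lambda)$ of classes of degree
two, indexed by the orbit $W\lambda$ and recalled in \eqref{eq:Theta}.

\begin{Thm}[Theorem \ref{th:pres}]\label{B}
Divisors generate $QH^*_{\bbT}(T^*\calB)$ over the equivariant and quantum
parameters, and the identities
$\tr\big(\Theta(\lambda)^k\big)=\sum_{\mu\in W\lambda}\mu^k$, with
$\lambda$ a dominant weight and $k\geq1$, are a complete set of relations.
\end{Thm}

In \cite{LSX} the matrix $\Theta(\lambda)$ is diagonalized. Its
eigenvectors are built from sums of stable classes and from a second, left
action of $W$ \cite{MNS}. They are shown to form a basis after passing to
Laurent series in $\hbar^{-1}$, by means of results on
Chern--Schwartz--MacPherson classes \cite{AMSS}. Completeness of the
relations then comes from a deformation argument modeled on \cite{ST}.

We replace the eigenvectors by the single vector
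$\mathbf 1=(1,\dots,1)^{\mathrm t}$. Let $\nu$ be the antidominant weight
in $W\lambda$ and $D_\nu$ its divisor class. Our key identity (Lemma
\ref{lem:rows}) is
\begin{equation}\label{eq:key}
\big(\Theta(\lambda)^j*\mathbf 1\big)_{u\nu}
=u\big(\underbrace{D_\nu\cup\dots\cup D_\nu}_{j}\big).
\end{equation}
The left side uses only the quantum product, and the right side only the
cup product. Hence the polynomial $\prod_{\mu\in W\lambda}(y-\mu)$, which
vanishes at $D_\nu$ in classical cohomology, kills $\mathbf 1$ when
evaluated at $\Theta(\lambda)$. Setting $\hbar=0$ shows that $\mathbf 1$ is
a cyclic vector, so this is the characteristic polynomial. The whole
argument takes place in $G\times\bbC^*$-equivariant quantum cohomology,
which is a polynomial ring, and completeness of the relations is then a
matter of base change. None of the results just quoted from
\cite{MO,Su16,Su17,MNS,AMSS,ST} is needed, and no result of \cite{LSX} is
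used.

Some ideas behind \eqref{eq:key} have precedents. We take from \cite{LSX}
the use of $T_u$ to pass from one row of $\Theta(\lambda)$ to the others.
Forming the vector of all $W$-translates of a function is familiar from the
Matsuo--Cherednik correspondence \cite{Mat,Che}. Sums of the entries of
powers of a Lax matrix are a standard source of quantum Calogero--Moser
integrals; see \cite{SS}, and \cite[\S2]{Cha} for an explanation through
Dunkl operators. The link between $\Theta(\lambda)$ and Dunkl operators was
pointed out by Etingof \cite[Remark 4.14]{LSX}. In type $A$, a presentation
and its relation to the Calogero--Moser matrix were obtained earlier by
Gorbounov, Rim\'anyi, Tarasov and Varchenko \cite{GRTV} by way of Yangian
Bethe algebras.

Section \ref{sec:pre} states the three results that we quote: Borel's
theorem, the Demazure--Lusztig action and the Chevalley formula. All three
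are also used in \cite{LSX}. Sections \ref{sec:aut} and \ref{sec:pres}
prove Theorems \ref{A} and \ref{B}. Section \ref{sec:A} reads off the
finite presentation in type $A$.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notations}
We keep the conventions of \cite{LSX}. Let $T\subset B\subset G$ be a
maximal torus and a Borel subgroup, $\ft=\operatorname{Lie}T$ and
$\calB=G/B$. We write $R$ for the root system, $\alpha>0$ for a positive
root, and $X^*(T)\subset\ft^*$ for the weight lattice. The simple roots,
simple reflections and fundamental weights are $\alpha_i$, $s_i$ and
$\omega_i$ for $1\leq i\leq r$, and $w_0$ is the longest element of $W$.
The groups $\bbG=G\times\bbC^*$ and $\bbT=T\times\bbC^*$ act on $T^*\calB$,
with $z\in\bbC^*$ scaling the fibers by $z^{-1}$, and $\hbar$ is the
standard generator of $H^*_{\bbC^*}(\pt)$. Put
\[
S=\Sym(\ft^*),\qquad
\calO=\calO(T^\vee_{\reg})
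=\bbC\big[q^{\alpha^\vee},(1-q^{\alpha^\vee})^{-1}\mid\alpha\in R\big].
\]
Thus $H^*_{\bbT}(\pt)=S[\hbar]$ and $H^*_{\bbG}(\pt)=S^W[\hbar]$. The ring
$\calO$ is a domain, placed in degree $0$. A left superscript denotes the
natural action of $W$ on $S$ and on $\calO$, so that
${}^{u}q^{\alpha^\vee}=q^{u\alpha^\vee}$. For $\alpha\in R$ let
$c_\alpha=q^{\alpha^\vee}/(1-q^{\alpha^\vee})$. Then
\begin{equation}\label{eq:c}
{}^{u}c_\alpha=c_{u\alpha},\qquad
c_{-\alpha}=\frac{-1}{1-q^{\alpha^\vee}}=-1-c_\alpha.
\end{equation}

\subsection{Equivariant cohomology of the Springer resolution}
For a weight $\lambda$, let $D_\lambda$ be the equivariant first Chern
class of the pullback of $G\times_B\bbC_\lambda$ to $T^*\calB$, and let
$x_\lambda$ be the operator of cup product with $D_\lambda$. Extend
$\lambda\mapsto D_\lambda$ to an algebra map $f\mapsto f(D)$ on $S$, using
the cup product.

\begin{Prop}[\cite{Bor}, see also \cite{AF}]\label{prop:Borel}
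The map $f\mapsto f(D)$ induces an isomorphism
$S[\hbar]\cong H^*_{\bbG}(T^*\calB)$. For $f\in S^W$, the class $f(D)$ is
the image of $f\in H^*_{\bbG}(\pt)$. Moreover,
$H^*_{\bbT}(T^*\calB)=S\otimes_{S^W}H^*_{\bbG}(T^*\calB)$.
\end{Prop}

\begin{Prop}[\cite{Lus}, see also {\cite[\S\S2--3]{BMO}}]\label{prop:DL}
The Demazure--Lusztig operators form a degree-preserving
$S^W[\hbar]$-linear action of $W$ on $H^*_{\bbG}(T^*\calB)$, given by
\[
s_i\big(f(D)\big)
=\Big({}^{s_i}f+\hbar\,\frac{f-{}^{s_i}f}{\alpha_i}\Big)(D),\qquad f\in S.
\]
In particular, $u(1)=1$ for all $u\in W$, and
\begin{equation}\label{eq:Hecke}
s_ix_\lambda-x_{s_i\lambda}s_i=\hbar\langle\lambda,\alpha_i^\vee\rangle.
\end{equation}
\end{Prop}

On $H^*_{\bbT}(T^*\calB)$ these operators act by $S$-linear extension.

\subsection{Quantum cohomology}
For $A=\bbG$ or $\bbT$, the quantum product $*$ makes
$QH^*_A(T^*\calB)=H^*_A(T^*\calB)\otimes\calO$ a commutative associative
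algebra over $H^*_A(\pt)\otimes\calO$ with unit $1$. Equivariant
Gromov--Witten invariants are compatible with restriction from $\bbG$ to
$\bbT$, so as rings
\begin{equation}\label{eq:base}
QH^*_{\bbT}(T^*\calB)=S\otimes_{S^W}QH^*_{\bbG}(T^*\calB).
\end{equation}
We extend $x_\lambda$ and the Demazure--Lusztig operators $\calO$-linearly,
so that they do not affect the quantum parameters.

\begin{Prop}[{\cite[Theorem 1.1]{BMO}}]\label{prop:BMO}
For every weight $\lambda$ and every class $\gamma$,
\[
D_\lambda*\gamma=x_\lambda(\gamma)
+\hbar\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle\,
c_\alpha\,\big(s_\alpha(\gamma)-\gamma\big).
\]
\end{Prop}

Following \cite{LSX}, set
$\Delta_\lambda=D_\lambda
+\hbar\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle c_\alpha$.
Then quantum multiplication by $\Delta_\lambda$ is the operator
\begin{equation}\label{eq:M}
M_\lambda=x_\lambda
+\hbar\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle\,c_\alpha s_\alpha.
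\end{equation}
The next fact is contained in \cite[Theorem 3.2]{BMO}. We include a proof.

\begin{Lemma}\label{lem:poly}
Under the quantum product, $QH^*_{\bbG}(T^*\calB)$ is the polynomial ring
over $\calO[\hbar]$ in $D_{\omega_1},\dots,D_{\omega_r}$. In particular, it
is a domain.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:Borel}, the cup monomials in the $D_{\omega_i}$
form an $\calO[\hbar]$-basis. Let $\phi$ be the $\calO[\hbar]$-linear map
sending each of them to the corresponding quantum monomial. By Proposition
\ref{prop:BMO}, $\phi$ preserves degrees and $\phi\equiv\id\pmod\hbar$.
Hence $(\id-\phi)^{d+1}$ sends a class of degree $2d$ to a class of degree
$2d$ divisible by $\hbar^{d+1}$, that is, to zero. So $\phi$ is invertible,
and the quantum monomials form a basis too.
\end{proof}

This proof only multiplies by divisors. It therefore also explains why the
quantum product, defined at first by power series in $q$, has coefficients
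in $\calO$.

\section{Automorphisms of
\texorpdfstring{$QH^*_{\bbT}(T^*\calB)$}{quantum cohomology}}\label{sec:aut}

\begin{Def}[{\cite[Definition 3.1]{LSX}}]
The \emph{quantum Demazure--Lusztig operator} attached to $u\in W$ is given
by
\[
T_u(g\gamma)={}^{u}g\cdot u(\gamma),\qquad
g\in\calO,\quad\gamma\in H^*_{\bbT}(T^*\calB).
\]
\end{Def}

These operators form an $S[\hbar]$-linear action of $W$ on
$QH^*_{\bbT}(T^*\calB)$ which fixes $1$ and preserves
$QH^*_{\bbG}(T^*\calB)$.

\begin{Th}[{\cite[Theorem 3.2]{LSX}}]\label{th:auto}
Each $T_u$ is a ring automorphism:
\[
T_u(\gamma_1*\gamma_2)=T_u(\gamma_1)*T_u(\gamma_2)
\qquad\text{for all }\gamma_1,\gamma_2\in QH^*_{\bbT}(T^*\calB).
\]
\end{Th}

\begin{Eg}\label{eg:sl2}
For $G=SL(2,\bbC)$, write $s=s_1$, $\omega=\omega_1$, $c=c_{\alpha_1}$,
$D=D_\omega$ and $\Delta=D+\hbar c$. We have $s(D)=\hbar-D$, so Proposition
\ref{prop:BMO} gives $D*D=\omega^2+\hbar c(\hbar-2D)$, or equivalently
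\[
\Delta*\Delta=\omega^2+\hbar^2c(1+c).
\]
The operator $T_s$ sends $c$ to $-1-c$ and $\Delta$ to $-\Delta$. These
substitutions preserve the relation.
\end{Eg}

\subsection{Proof of Theorem \ref{th:auto}}
We begin with the equivariance mentioned in the introduction.

\begin{Lemma}\label{lem:equiv}
For every $u\in W$ and every weight $\lambda$, we have
$T_uM_\lambda T_u^{-1}=M_{u\lambda}$.
\end{Lemma}

\begin{proof}
We may assume $u=s_i$. By \eqref{eq:Hecke} and \eqref{eq:c}, conjugation by
$T_{s_i}$ acts on the terms of \eqref{eq:M} by
\[
x_\lambda\mapsto x_{s_i\lambda}+\hbar\langle\lambda,\alpha_i^\vee\rangle s_i,
\qquad
\langle\lambda,\alpha^\vee\rangle c_\alpha s_\alpha\mapsto
\langle s_i\lambda,\beta^\vee\rangle c_\beta s_\beta
\quad(\beta=s_i\alpha).
\]
The reflection $s_i$ negates $\alpha_i$ and permutes the other positive
roots. Therefore
\[
T_{s_i}M_\lambda T_{s_i}^{-1}-M_{s_i\lambda}
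=\hbar\langle\lambda,\alpha_i^\vee\rangle\,
(1+c_{-\alpha_i}+c_{\alpha_i})\,s_i=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:auto}]
We have
$\Delta_{\lambda_1}*\dots*\Delta_{\lambda_n}
=M_{\lambda_1}\cdots M_{\lambda_n}(1)$ and $T_u(1)=1$. For $f\in S[\hbar]$,
$g\in\calO$ and $n\geq0$, Lemma \ref{lem:equiv} thus gives
\[
T_u\big(f\cdot g\cdot\Delta_{\lambda_1}*\dots*\Delta_{\lambda_n}\big)
=f\cdot{}^{u}g\cdot\Delta_{u\lambda_1}*\dots*\Delta_{u\lambda_n}.
\]
So $T_u$ is multiplicative on classes of this form. They span
$QH^*_{\bbT}(T^*\calB)$ by Lemma \ref{lem:poly} and \eqref{eq:base}, since
$\Delta_\lambda-D_\lambda\in\calO[\hbar]$. Finally, $T_u$ has the inverse
$T_{u^{-1}}$.
\end{proof}

\section{Presentation of Quantum Cohomology}\label{sec:pres}

Let $\lambda$ be a dominant or antidominant weight. The matrix
$\Theta=\Theta(\lambda)$ has rows and columns indexed by $W\lambda$. For
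$u\in W$, and for $\alpha>0$ with $\langle\lambda,\alpha^\vee\rangle\neq0$,
its entries are
\begin{equation}\label{eq:Theta}
\Theta_{u\lambda,\,u\lambda}=\Delta_{u\lambda},\qquad
\Theta_{u\lambda,\,us_\alpha\lambda}
=\frac{-\hbar\langle\lambda,\alpha^\vee\rangle}{1-q^{u\alpha^\vee}}
=\hbar\langle\lambda,\alpha^\vee\rangle\,c_{-u\alpha},
\end{equation}
and all other entries are zero. This is unambiguous. Indeed, the numbers
$\langle\lambda,\alpha^\vee\rangle$ all have the same sign, so the
difference
$u\lambda-us_\alpha\lambda=\langle\lambda,\alpha^\vee\rangle u\alpha$ of
the two indices determines both $u\alpha$ and
$\langle\lambda,\alpha^\vee\rangle$. Labeling each point $u\lambda$ by the
shortest possible $u$ gives the matrix as written in \cite[\S4]{LSX}.

Let $\calO[\hbar][\mu,D_\mu]_{\mu\in X^*(T)}$ denote the polynomial ring
over $\calO[\hbar]$ in the $2r$ variables $\omega_i,D_{\omega_i}$, the
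symbols $\mu$ and $D_\mu$ being linear in $\mu$. It contains the elements
\[
\mathcal R^k_\lambda=\tr\big(\Theta(\lambda)^k\big)-\sum_{\mu\in W\lambda}\mu^k.
\]

\begin{Th}[{\cite[Theorem 4.1]{LSX}}]\label{th:pres}
Evaluation by the quantum product induces an isomorphism
\[
\calO[\hbar][\mu,D_\mu]_{\mu\in X^*(T)}\big/
\big\langle\mathcal R^k_\lambda\mid
\lambda\in X^*(T)\text{ dominant},\ k\geq1\big\rangle
\;\cong\;QH^*_{\bbT}(T^*\calB).
\]
\end{Th}

\begin{Eg}
In the notation of Example \ref{eg:sl2}, with the orbit ordered as
$(\omega,-\omega)$,
\[
\Theta(\omega)=\begin{bmatrix}\Delta&-\hbar(1+c)\\ \hbar c&-\Delta\end{bmatrix},
\qquad
\Theta(\omega)*\begin{bmatrix}1\\1\end{bmatrix}
=\begin{bmatrix}D-\hbar\\-D\end{bmatrix}
=\begin{bmatrix}s(D_{-\omega})\\D_{-\omega}\end{bmatrix}.
\]
The quantum parameter has disappeared from the row sums. The characteristic
polynomial is $y^2-\Delta*\Delta+\hbar^2c(1+c)=y^2-\omega^2$.
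\end{Eg}

\subsection{Construction of relations}
Here we work in $QH^*_{\bbG}(T^*\calB)$. Matrix products and determinants
are formed with the quantum product.

Put $\nu=w_0\lambda$, and for $j\geq0$ let $\gamma_j=x_\nu^j(1)$ be the
$j$-th cup power of $D_\nu$. As $\nu$ is antidominant or dominant, its
stabilizer in $W$ is generated by the $s_i$ with
$\langle\nu,\alpha_i^\vee\rangle=0$. Such an $s_i$ fixes $1$ and commutes
with $x_\nu$ by \eqref{eq:Hecke}, so it fixes $\gamma_j$. We can therefore
define column vectors $v_j$, indexed by $W\nu=W\lambda$, by
\[
(v_j)_{u\nu}=u(\gamma_j),\qquad u\in W.
\]
Note that $v_0=\mathbf 1$.

\begin{Lemma}\label{lem:rows}
For all $j\geq0$, we have $\Theta*v_j=v_{j+1}$. Hence
$v_j=\Theta^j*\mathbf 1$.
\end{Lemma}

\begin{proof}
The map $\alpha\mapsto-w_0\alpha$ permutes the positive roots. Replacing
$(u,\alpha)$ by $(uw_0,-w_0\alpha)$ in \eqref{eq:Theta}, we find that the
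nonzero off-diagonal entries of row $u\nu$ are
\[
\Theta_{u\nu,\,us_\alpha\nu}=-\hbar\langle\nu,\alpha^\vee\rangle\,c_{u\alpha}
\qquad(\alpha>0,\ \langle\nu,\alpha^\vee\rangle\neq0).
\]
On the other hand, \eqref{eq:M} gives
\[
\gamma_{j+1}=x_\nu(\gamma_j)
=M_\nu(\gamma_j)
-\hbar\sum_{\alpha>0}\langle\nu,\alpha^\vee\rangle\,c_\alpha\,s_\alpha(\gamma_j).
\]
Apply $T_u$. By Lemma \ref{lem:equiv}, and because the classes $\gamma_j$
do not involve $q$, we get
\[
u(\gamma_{j+1})
=\Delta_{u\nu}*u(\gamma_j)
-\hbar\sum_{\alpha>0}\langle\nu,\alpha^\vee\rangle\,
c_{u\alpha}\,us_\alpha(\gamma_j)
=(\Theta*v_j)_{u\nu}.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:char}
For a dominant or antidominant weight $\lambda$, we have
\[
\det\big(y-\Theta(\lambda)\big)=\prod_{\mu\in W\lambda}(y-\mu)
\qquad\text{in }QH^*_{\bbG}(T^*\calB)[y].
\]
Consequently, $\tr\big(\Theta(\lambda)^k\big)=\sum_{\mu\in W\lambda}\mu^k$
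in $QH^*_{\bbG}(T^*\calB)$ for all $k\geq1$.
\end{Prop}

\begin{proof}
Let $m=|W\lambda|$ and write
$P(y)=\prod_{\mu\in W\lambda}(y-\mu)=\sum_{j=0}^ma_jy^j$, so that
$a_j\in S^W$ and $a_m=1$. Since $P(\nu)=0$ in $S$, Proposition
\ref{prop:Borel} gives $\sum_ja_j\gamma_j=0$. The Demazure--Lusztig
operators are $S^W$-linear, so
\begin{equation}\label{eq:dep}
a_0v_0+\dots+a_{m-1}v_{m-1}+v_m=0.
\end{equation}

By Lemma \ref{lem:poly}, $QH^*_{\bbG}(T^*\calB)$ is a polynomial ring over
$\calO$ in $\hbar$ and the $D_{\omega_i}$. Let $K$ be its field of
fractions. At $\hbar=0$ the matrix $\Theta$ is diagonal, with pairwise
distinct entries $D_\mu$. Since $v_j=\Theta^j*\mathbf 1$, the polynomial
$\det(v_0,\dots,v_{m-1})$ specializes at $\hbar=0$ to the Vandermonde
determinant of these entries, which is nonzero. Thus $v_0,\dots,v_{m-1}$ is
a basis of $K^m$.

By Lemma \ref{lem:rows} and \eqref{eq:dep}, $\Theta$ acts in this basis by
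the companion matrix of $P$. Its characteristic polynomial is therefore
$P$. The formula for the traces follows from Newton's identities.
\end{proof}

\subsection{Proof of Theorem \ref{th:pres}}
By Lemma \ref{lem:poly},
\[
\calO[\hbar][\mu,D_\mu]_{\mu\in X^*(T)}=S\otimes_{\bbC}QH^*_{\bbG}(T^*\calB).
\]
By \eqref{eq:base}, $QH^*_{\bbT}(T^*\calB)$ is the quotient of this ring by
the ideal generated by
\begin{equation}\label{eq:rel}
1\otimes f-f\otimes1,\qquad f\in S^W.
\end{equation}
It is enough to let $f$ run through a set of generators of the
$\bbC$-algebra $S^W$.

The lattice $X^*(T)$ is Zariski dense in $\ft^*$, so the $k$-th powers of
weights span $\Sym^k(\ft^*)$. Every orbit of weights contains a dominant
one. Averaging over $W$, we see that the sums
$f=\sum_{\mu\in W\lambda}\mu^k$, with $\lambda$ dominant and $k\geq1$, span
the invariants of positive degree. For such an $f$, Proposition
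\ref{prop:char} says that $1\otimes f=\tr\big(\Theta(\lambda)^k\big)$, so
the element \eqref{eq:rel} is exactly $\mathcal R^k_\lambda$. \qed

\section{Computation for Type \texorpdfstring{$A$}{A}}\label{sec:A}

Let $G=SL(n,\bbC)$. As in \cite{LSX}, it is convenient to use the diagonal
torus $\hat T$ of $GL(n,\bbC)$, with coordinate characters
$\mathbf e_1,\dots,\mathbf e_n$, and the group $\hat\bbT=\hat T\times\bbC^*$.
Put $t_i=-\mathbf e_i$, and write $q_i/q_j$ for $q^{\alpha^\vee}$ when
$\alpha=\mathbf e_i-\mathbf e_j$. The weight $t_1$ is antidominant with
orbit $\{t_1,\dots,t_n\}$, and \eqref{eq:Theta} reads
\[
\Theta(t_1)_{ii}=D_{t_i}+\sum_{a<i}\frac{\hbar\,q_a}{q_i-q_a}
-\sum_{b>i}\frac{\hbar\,q_i}{q_b-q_i},
\qquad
\Theta(t_1)_{ij}=\frac{\hbar}{1-q_i/q_j}\quad(i\neq j).
\]
Define $\mathcal E_k$ by
$\det\big(y+\Theta(t_1)\big)=y^n+\sum_{k=1}^n\mathcal E_ky^{n-k}$, and let
$e_k(t)$ be the elementary symmetric polynomials in $t_1,\dots,t_n$.

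\begin{Th}[{\cite[Theorem 5.1]{LSX}}]
There is an isomorphism
\[
QH^*_{\hat\bbT}(T^*\calB)\cong
\calO[\hbar,t_1,\dots,t_n,D_{t_1},\dots,D_{t_n}]\big/
\big\langle\mathcal E_k-e_k(t)\mid1\leq k\leq n\big\rangle,
\]
and $QH^*_{\bbT}(T^*\calB)$ is the further quotient by $e_1(t)$.
\end{Th}

\begin{proof}
The center of $GL(n,\bbC)$ acts trivially on $T^*\calB$. Passing from
$SL(n,\bbC)$ to $GL(n,\bbC)$ therefore only adjoins the free equivariant
parameter $e_1(t)=\sum_iD_{t_i}$, which gives the last assertion. It also
shows that Propositions \ref{prop:Borel}--\ref{prop:BMO} hold with
$S=\bbC[t_1,\dots,t_n]$. The proofs above then apply, with
$t_1,\dots,t_n$ in place of $\omega_1,\dots,\omega_r$. The $e_k(t)$
generate $S^W$, and by Proposition \ref{prop:char} the element
\eqref{eq:rel} for $f=e_k(t)$ is $\mathcal E_k-e_k(t)$.
\end{proof}

\end{document}
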